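\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathbf g}
\newcommand{\Homr}{\mathrm{Homeo}^+(\mathbb R)}
\newcommand{\Rec}{\textup{($\mathfrak R$)}}
\newcommand{\Cont}{\textup{($\mathfrak C$)}}
\newcommand{\UB}{\textup{($\mathfrak U$)}}

\begin{document}

\title[A maximum principle for random walks on the line]
{A maximum principle and uniqueness of invariant measures
for random walks on $\mathrm{Homeo}^+(\mathbb R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brofferio, Buraczewski and Szarek proved that a random walk by increasing
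homeomorphisms of the real line has a unique invariant Radon measure, up to a
scalar, if it is recurrent and its action is contracting and unbounded.
We give a short, self-contained proof of this theorem. All invariant measures
are compared with a single Green measure by means of a maximum principle on
finite unions of intervals. The proof needs no ergodic theorem, no ergodic
decomposition and no martingale convergence.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a discrete probability measure on the group $\Homr$ of increasing
homeomorphisms of $\R$. Put $\Gamma:=\{g:\mu(g)>0\}$, a finite or countable set,
and let $\Gamma^*$ be the semigroup of all nonempty products of elements of
$\Gamma$. Independent random maps $\g_1,\g_2,\ldots$ with law $\mu$ define the
Markov chain
\[
X_0^x:=x,\qquad X_n^x:=\g_n\cdots\g_1(x),
\]
whose transition operator is $P\varphi:=\sum_{g\in\Gamma}\mu(g)\,\varphi\circ g$.
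An \emph{invariant Radon measure} is a nonzero Borel measure $\nu$ on $\R$,
finite on compact sets, such that $\nu(P\varphi)=\nu(\varphi)$ for all
continuous $\varphi$ with compact support. Its total mass may be infinite.

When is such a measure unique up to a scalar? For translations the question goes
back to Choquet and Deny \cite{CD}. For monotone maps and invariant
\emph{probability} measures there are short arguments, among them those of
Dubins and Freedman \cite{DF} and of Czudek and Szarek \cite{CS}. Infinite
measures have usually been treated by showing that trajectories come together
when they visit a compact set, and then applying the ratio ergodic theorem.
This method was used by Babillot, Bougerol and \'Elie \cite{BBE} for critical
affine recursions, and by Deroin, Kleptsyn, Navas and Parwani \cite{DKNP} for
symmetric walks on $\Homr$. See \cite{PW} for a general framework and
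\cite{ABP} for a recent result in higher dimension.

Brofferio, Buraczewski and Szarek \cite{BBS} dispensed with symmetry, smoothness
and moment assumptions. Their hypotheses are the following.
\begin{itemize}
\item[\Rec] \textbf{Recurrence.} There is a compact interval $\I$ such that, for
each $x\in\R$, almost surely $X_n^x\in\I$ for infinitely many $n$.
\item[\Cont] \textbf{Contraction.} There is a bounded interval $\I$ such that
each compact subset of $\R$ is mapped into $\I$ by some element of $\Gamma^*$.
\item[\UB] \textbf{Unboundedness.} Each $x\in\R$ is moved strictly to the left by
some element of $\Gamma$, and strictly to the right by another.
\end{itemize}
Enlarging the intervals, we let one compact interval $\I$ serve in both \Rec{}
and \Cont. Our purpose is to give a new proof of their main result.

\begin{thm}[{\cite[Theorem 1.1]{BBS}}]\label{thm:main}
Let $\mu$ be a discrete probability measure on $\Homr$ satisfying \Rec, \Cont{}
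and \UB. Then an invariant Radon measure exists, and any two such measures are
proportional.
\end{thm}

To our knowledge, the proof in \cite{BBS} is the only earlier one in this
generality. It reduces the problem to ergodic measures by an ergodic
decomposition, and then separates two cases according to the behaviour of the
inverse walk. Both cases use the Chacon--Ornstein theorem. One of them also
needs an analysis of atoms, an invariant measure for the inverse walk and the
martingale argument of \cite{DKNP}.

We compare an arbitrary invariant measure $\nu$ with a normalized Green measure
$\gamma$ of the chain started at a suitable point. The idea is to maximize
$\gamma(A)-\nu(A)$ over finite unions of intervals $A$, \emph{paying a small
penalty for each component of $A$}. Homeomorphisms leave the penalty unchanged,
and the maximum principle shows that no set is better than the empty one. Hence
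all invariant measures, suitably normalized, are close to the same $\gamma$.

Several ingredients have precedents. Disjoint ordered images of an interval
underlie the splitting condition of \cite{DF}, and the way we obtain them from
\Cont{} and \UB{} is close to \cite[Lemmas 2.1 and 4.1]{BBS}. The number of
components of $A$ is essentially the variation of its indicator, and bounded
variation is used to prove uniqueness of invariant probabilities in \cite{HOS}.
The step in which a fixed interval is cut out of $A$ was suggested by the
filling scheme of Chacon and Ornstein \cite{CO}. Existence is a special case of
a theorem of Lin \cite[Theorem 5.1]{Lin}, and we include a proof by a standard
argument. What we believe to be new is the penalized maximum principle. No result
of the cited papers is assumed below.

Section~\ref{sec:basic} contains two elementary lemmas. The maximum principle is
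proved in Section~\ref{sec:max} and the theorem in Section~\ref{sec:proof}.
In Section~\ref{sec:remarks} we comment on the hypotheses.

\section{Notation and preliminary results}\label{sec:basic}

From now on \Rec, \Cont{} and \UB{} are in force.

\subsection{Green measures}
Let $\mu_m$ be the law of $\g_m\cdots\g_1$. Every $g\in\Gamma^*$ has
$\mu_m(g)>0$ for some $m\ge1$. We write $P^n(x,\cdot)$ for the law of $X_n^x$,
and for a Borel measure $\nu$ we put
\[
\nu P^m(A):=\sum_{g\in\Gamma^*}\mu_m(g)\,\nu(g^{-1}A).
\]
A Radon measure is determined by the integrals of continuous functions with
compact support, so invariance means that $\nu P=\nu$.

For $x\in\R$ and $0<\lambda<1$, the \emph{Green measure}
$G_\lambda^x:=\sum_{n\ge0}\lambda^nP^n(x,\cdot)$ is finite and satisfies
\begin{equation}\label{eq:green}
G_\lambda^x=\sum_{n=0}^{m-1}\lambda^nP^n(x,\cdot)+\lambda^m\,G_\lambda^xP^m
\qquad\text{for all } m\ge1.
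\end{equation}
By \Rec{} and monotone convergence,
\begin{equation}\label{eq:rec}
\lim_{\lambda\uparrow1}G_\lambda^x(\I)=\sum_{n\ge0}P^n(x,\I)=\infty
\qquad\text{for all } x\in\R.
\end{equation}

\subsection{Existence of an invariant measure}

\begin{lem}\label{lem:exist}
An invariant Radon measure exists, and every such measure gives positive mass
to $\I$.
\end{lem}

\begin{proof}
Put $\gamma_\lambda:=G_\lambda^0/G_\lambda^0(\I)$. Given a compact set $K$, use
\Cont{} to choose $g$ and $m$ with $gK\subset\I$ and $\mu_m(g)>0$. By
\eqref{eq:green},
\[
1=\gamma_\lambda(\I)\ge\lambda^m\,\gamma_\lambda P^m(\I)
\ge\lambda^m\mu_m(g)\,\gamma_\lambda(K).
\]
Thus $\gamma_\lambda(K)$ stays bounded as $\lambda\uparrow1$, and along some
sequence $\lambda_j\uparrow1$ the measures $\gamma_{\lambda_j}$ converge vaguely
to a Radon measure $\nu$. Since $\I$ is compact, $\nu(\I)\ge1$.

For continuous $\varphi\ge0$ with compact support, \eqref{eq:green} gives
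$\gamma_\lambda(\varphi)\ge\lambda\sum_g\mu(g)\gamma_\lambda(\varphi\circ g)$.
Each $\varphi\circ g$ has compact support, so Fatou's lemma yields
$\nu P\le\nu$. The nonnegative measure $\rho:=\nu-\nu P$ satisfies, for all $m$,
\[
\int\sum_{n=0}^{m-1}P^n(x,\I)\,\rho(dx)=\nu(\I)-\nu P^m(\I)\le\nu(\I)<\infty.
\]
By \eqref{eq:rec} this forces $\rho=0$, so $\nu$ is invariant.

Finally, if $\nu'P=\nu'$ and $\nu'(\I)=0$, then
$\int\sum_nP^n(x,\I)\,\nu'(dx)=0$, and \eqref{eq:rec} gives $\nu'=0$.
\end{proof}

\subsection{Choice of a starting point}
The next lemma is purely topological. For sets $E,F\subset\R$ we write $E<F$
if every point of $E$ is smaller than every point of $F$.

\begin{lem}\label{lem:point}
Let $K\supset\I$ be a compact interval and let $N\ge1$. There are a point $p$,
a finite set $W\subset\Gamma^*$ and pairwise disjoint intervals
$V_1,\ldots,V_N\subset K$ with the following property. For every $k\le N$ and
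every set $A\subset\R$ containing $p$, there is $w\in W$ such that $w^{-1}A$
contains $K$ or has a connected component contained in $V_k$.
\end{lem}

\begin{proof}
Every orbit $\Gamma^*x$ is unbounded above. Indeed, a finite supremum $s$ would
satisfy $g(s)\le s$ for all $g\in\Gamma$ by continuity, against \UB. So we can
choose successively $e_1,\ldots,e_{3N}\in\Gamma^*$ with $e_1K<\cdots<e_{3N}K$.
By \Cont, some $g\in\Gamma^*$ maps the union of these intervals into $\I$.
The maps $f_i:=ge_i$ then satisfy
\[
f_1K<f_2K<\cdots<f_{3N}K,\qquad f_iK\subset K.
\]
Let $V_k$ be the convex hull of $f_{3k-2}K\cup f_{3k}K$. Put
$h_i:=f_1f_2\cdots f_i$, take any $p\in h_{3N}K$, and let $W$ consist of all
the maps $h_i$ and $h_if_j$ with $1\le i,j\le 3N$.

Given $k$ and $A\ni p$, write $h:=h_{3k-2}$, $u:=f_{3k-2}$ and $v:=f_{3k}$.
The point
\[
h^{-1}(p)\in f_{3k-1}\cdots f_{3N}K\subset f_{3k-1}K
\]
lies between $uK$ and $vK$. Let $C$ be its connected component in $h^{-1}A$.
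If $C\subset V_k$, take $w=h$. Otherwise the interval $C$ contains $uK$ or $vK$,
and then $wK\subset hC\subset A$ for $w=hu$ or $w=hv$, respectively.
\end{proof}

\section{The maximum principle}\label{sec:max}

The point of the following statement is that $\gamma$ does not depend on $\nu$.

\begin{prop}\label{prop:max}
Let $K\supset\I$ be a compact interval and let $\delta=1/N$, where $N\ge1$ is an
integer. There is a finite measure $\gamma$ on $\R$ with $\gamma(K)=1$ such that
\[
\gamma(J)\le\nu(J)+2\delta
\]
for every bounded interval $J$ and every invariant Radon measure $\nu$ with
$\nu(K)=1+3\delta$.
\end{prop}

\begin{proof}
\textsc{Step 1. The measure $\gamma$.}
Take $p$, $W$ and $V_1,\ldots,V_N$ from Lemma~\ref{lem:point}. As $W$ is finite,
there are $M\ge1$ and $\theta>0$ such that each $w\in W$ has
$\mu_m(w)\ge\theta$ for some $m\in\{1,\ldots,M\}$. By \eqref{eq:rec} we can fix
$\lambda<1$ so close to $1$ that $a:=G_\lambda^p(K)$ satisfies
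\begin{equation}\label{eq:lambda}
M/a\le\lambda^M\theta\delta.
\end{equation}
Put $\gamma:=G_\lambda^p/a$. The $N$ intervals $V_k\subset K$ are disjoint and
$\gamma(K)=1$, so we can fix $k$ with $\gamma(V_k)\le\delta$.

\smallskip
\textsc{Step 2. The functional.}
Let $\nu$ be invariant with $\nu(K)=1+3\delta$. Let $\A$ be the family of finite
unions of bounded intervals of any type, including single points and the empty
set. Denote by $c(A)$ the number of connected components of $A\in\A$, and put
\[
\Phi(A):=\gamma(A)-\nu(A)-2\delta\,c(A),\qquad S:=\sup_{A\in\A}\Phi(A).
\]
Then $0=\Phi(\emptyset)\le S\le\gamma(\R)<\infty$. For $m\ge1$, apply
\eqref{eq:green} to the first term of $\Phi(A)$. For the other two, use
$\nu P^m=\nu$, $c(g^{-1}A)=c(A)$ and $\lambda^m\le1$. This gives
\begin{equation}\label{eq:sub}
\Phi(A)\le\frac1a\sum_{n=0}^{m-1}P^n(p,A)
+\lambda^m\sum_{g\in\Gamma^*}\mu_m(g)\,\Phi(g^{-1}A).
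\end{equation}

\smallskip
\textsc{Step 3. Every $A\in\A$ satisfies $\Phi(A)\le\lambda S$.}
If $p\notin A$, this follows from \eqref{eq:sub} with $m=1$, because
$P^0(p,A)=0$.

If $p\in A$, let $w\in W$ be given by Lemma~\ref{lem:point} for our $k$, and put
$B:=w^{-1}A\in\A$. In both alternatives of the lemma, $B$ can be improved by
deleting an interval.
\begin{itemize}
\item If $B\supset K$, deleting $K$ increases the number of components by at
most one, so
\[
\Phi(B\setminus K)-\Phi(B)\ge\nu(K)-\gamma(K)-2\delta=\delta.
\]
\item If $B$ has a component $C\subset V_k$, deleting $C$ decreases the number
of components by one, so
\[
\Phi(B\setminus C)-\Phi(B)\ge2\delta-\gamma(V_k)\ge\delta.
\]
\end{itemize}
In either case $\Phi(w^{-1}A)\le S-\delta$. Choose $m\le M$ with
$\mu_m(w)\ge\theta$. In \eqref{eq:sub}, use this bound for $g=w$ and the bound
$\Phi(g^{-1}A)\le S$ for all other $g$. By \eqref{eq:lambda},
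\[
\Phi(A)\le M/a+\lambda^m(S-\theta\delta)\le\lambda^mS\le\lambda S.
\]

Taking the supremum over $A$ gives $S\le\lambda S$. Since $0\le S<\infty$ and
$\lambda<1$, we conclude that $S=0$. In particular $\Phi(J)\le0$ for every
bounded interval $J$, which is the required inequality.
\end{proof}

\section{Existence and uniqueness: Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence was shown in Lemma~\ref{lem:exist}. Let $\nu_1,\nu_2$ be invariant
Radon measures and let $K\supset\I$ be a compact interval. By the same lemma
we may normalize them as $\bar\nu_i:=\nu_i/\nu_i(K)$.

Let $\delta=1/N$ and take $\gamma$ from Proposition~\ref{prop:max}. Applied to
$(1+3\delta)\bar\nu_i$, the proposition gives
\[
\gamma(J)\le\bar\nu_i(J)+5\delta
\qquad\text{for all intervals } J\subset K,\quad i=1,2.
\]
Use this for $J_t:=K\cap(-\infty,t]$ and for $K\setminus J_t$. As
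$\gamma(K)=\bar\nu_i(K)=1$, we obtain
$|\gamma(J_t)-\bar\nu_i(J_t)|\le5\delta$, and hence
\[
|\bar\nu_1(J_t)-\bar\nu_2(J_t)|\le10\delta\qquad\text{for all } t\in\R.
\]
Letting $N\to\infty$ shows that $\nu_1$ and $\nu_2$ are proportional on $K$.
The factor is $\nu_1(\I)/\nu_2(\I)$, which does not depend on $K$, so they are
proportional on $\R$.
\end{proof}

\section{Remarks on the hypotheses}\label{sec:remarks}

\subsection{What the proof uses}
Recurrence entered only through the divergence of the series in \eqref{eq:rec}.
Condition \UB{} entered only in the first lines of the proof of
Lemma~\ref{lem:point}, where we needed each point to be moved to the right by
some element of $\Gamma$. Theorem~\ref{thm:main} therefore holds with this half
of \UB{} alone, or by reflection with the other half. For example, the pair of
maps $x\mapsto x/2$ and $x\mapsto x+1$ satisfies \Cont{} and this half of \UB,
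although neither map moves $0$ to the left.

\subsection{Systems without contraction}
Neither \Cont{} nor \UB{} can simply be omitted, as the examples in
\cite[Section 5.3]{BBS} show. Without \Cont, a separate result
\cite[Theorem 1.2]{BBS} describes the supports of ergodic invariant measures,
and in that paper Theorem~\ref{thm:main} is deduced from it. Our argument
bypasses that result and does not reprove it.

\end{document}
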